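# Growth and genealogy of a population with critical long-range dispersal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a population which colonises $\mathbb Z^d$, each individual placing offspring at a site at distance $r$ at a rate of order $r^{-2d}$. This exponent separates stretched exponential from polynomial growth, and it is where neutral diversity has been predicted to pass from being preserved to being lost. We prove that diversity is preserved at the critical exponent itself. With positive probability, any finite number of neutral types all hold positive fractions of the population for ever, and the coalescence times of a sample are tight. The proof needs a sharp growth law, which is our other main result: the time to reach $x$ is asymptotic to an explicit constant times $(\log\|x\|)^{1/4}\exp(2\sqrt{d\log2\,\log\|x\|})$. Previously even the logarithm of this time was known only up to constant factors.

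## 1. Introduction

A *range expansion* is the spread of a population into empty territory. Its speed depends on how far offspring travel, and so does the number of founders whose descendants remain abundant. The standard model with short-range dispersal is Richardson's, in which two equally fit types can both survive when $d\ge2$ [9, 8, 11]. For recent progress on unequal types, see [1].

Seeds, spores and pathogens occasionally travel very far. A natural model lets each individual colonise a site at distance $r$ at rate $r^{-\alpha}$, which is long-range first-passage percolation. Chatterjee and Dey [3] proved that growth is stretched exponential for $d<\alpha<2d$, polynomial and superlinear for $2d<\alpha<2d+1$, and linear for $\alpha>2d+1$. Recent work treats vertex-dependent rates [5] and the one-dimensional linear regime [4]. At the critical exponent $\alpha=2d$, the bounds of [3] show that the logarithm of the population's diameter is of order $(\log t)^2$, but their constants do not match. Hallatschek and Fisher [10] predicted the constant $1/(4d\log2)$ by a heuristic argument.

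The same exponent is critical for genetics. Using simulations and a coarse-grained model, Paulose and Hallatschek [13] predicted that neutral diversity is preserved for $\alpha<2d$ and lost for $2d<\alpha<2d+1$. Competition with $\alpha<d$ on a torus is analysed rigorously in [12]. We know of no rigorous result on diversity at $\alpha=2d$.

This paper settles both the growth law and the question of diversity at $\alpha=2d$. We find the time needed to reach a distant site up to a factor $1+o(1)$, and we prove that diversity is preserved.

Our approach to diversity comes from Cheek [6], who studied density-dependent branching processes without spatial structure. He followed the fractions of the population which descend from given ancestors, bounded their genetic drift by the integrated reciprocal of the population size, and read off the genealogy of a sample from the fractions. In space, individuals are not exchangeable and the fractions are not martingales. We show that neutrality is restored by long jumps, because the parent of a distant emigrant is almost uniformly distributed over the population. The role of population size is then played by the number of clans founded by emigrants. At the critical exponent this number is only a power of $t$, whereas the bounds of [3] leave an uncertainty of $\exp(C(\log t)^2)$ in the population size. This is why a sharp growth law is needed.

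Two further ideas are borrowed. Splitting a path at its longest edge goes back to work on long-range percolation [2, 14] and is used in [3]. The convolution equation behind our growth law is a precise form of the self-consistency argument of [10].

Section 2 defines the model and Section 3 states the results. In Section 4, we compare the population with a deterministic growth curve and prove the growth law. In Section 5, we show that genetic drift at late times is negligible. In Section 6, we deduce coexistence and the tightness of coalescence times.

## 2. A population with critical long-range dispersal

### 2.1. Dispersal rates

Fix $d\ge1$ and a norm $\|\cdot\|$ on $\mathbb R^d$ whose unit ball has volume $\omega$. Write $\Lambda_r=\{x\in\mathbb Z^d:\|x\|\le r\}$. Dispersal is governed by a function $J:\mathbb Z^d\setminus\{0\}\to(0,\infty)$.

**Assumption 2.1.** The function $J$ is symmetric, and $J(x)=\|x\|^{-2d}(1+O(\|x\|^{-\beta}))$ for some $\beta>0$.

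It follows that $\lambda=\sum_xJ(x)$ is finite and that
$$\sum_{\|x\|>r}J(x)\le Cr^{-d}\qquad\text{for all }r>0.\tag{2.1}$$

### 2.2. Genealogical structure

Each site holds at most one individual, and individuals never die. We identify an individual with its site. Let $B(t)$ be the occupied set at time $t$ and let $N(t)=\#B(t)$. The set of *founders* $B(0)=A$ is finite and nonempty. An individual $u$ gives birth to a child at a vacant site $v$ at rate $J(v-u)$. The population size is dominated by a Yule process of rate $\lambda$, so it is finite at all times.

Write $b_v$ for the birth time of $v$. If $u$ is the parent of $v$, we say that $v$ is born by a *jump* of length $\|v-u\|$. The *lineage* of $y$ is the chain of jumps from a founder to $y$. We count each individual among its own ancestors and descendants. The *ancestor at time $s$* of $y$ is its most recent ancestor in $B(s)$.

### 2.3. Passage times

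Give each pair $\{u,v\}$ an independent exponential passage time of rate $J(v-u)$. Let $T_D(x,y)$ be the least passage time of a path from $x$ to $y$ inside $D\subset\mathbb Z^d$, and let $T=T_{\mathbb Z^d}$. By the memoryless property, we may construct the population by setting $b_v=\min_{a\in A}T(a,v)$ and taking lineages to be the optimal paths. Put
$$h_t(x)=\mathbb P[T(0,x)\le t],\qquad m(t)=\sum_xh_t(x).$$
The function $m$ is continuous, and $\mathbb EN(t)\le\#A\,m(t)$.

Restarting the construction at the birth of an individual gives a bound which we use repeatedly. Given the past up to the birth of $v$ at time $s$,
$$\mathbb P[y\in B(t)\text{ and }y\text{ descends from }v]\le h_{t-s}(y-v).\tag{2.2}$$

### 2.4. Examples

**Example 2.2.** The critical model of [3] has $J(x)=\|x\|_1^{-2d}$. Here $\omega=2^d/d!$.

**Example 2.3.** Isotropic critical dispersal in the plane has $J(x)=\|x\|_2^{-4}$. Here $\omega=\pi$.

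## 3. Growth and genealogy

### 3.1. Population size

We first recall the best earlier bound.

**Theorem 3.1** (Theorem 1.5 of [3]). *In Example 2.2 there are constants $0<c<C<\infty$ such that*
$$\lim_{\|x\|\to\infty}\mathbb P\left[c\le\frac{\log T(0,x)}{\sqrt{\log\|x\|}}\le C\right]=1.$$

Our growth law involves the constant
$$\gamma=\omega^2\sqrt{e\pi^3\log2}.$$

**Theorem 3.2.** *Almost surely, as $t\to\infty$,*
$$\log N(t)=\frac1{4\log2}\left(\log\frac{\gamma t}{\sqrt{\log t}}\right)^2+o(\log t).$$
*Moreover, with $z=2\sqrt{d\log2\,\log\|x\|}$,*
$$\frac{T(0,x)}{\sqrt z\,e^z}\to\frac1\gamma\qquad\text{in probability as }\|x\|\to\infty.$$

In particular the ratio in Theorem 3.1 converges to $2\sqrt{d\log2}$, as predicted in [10]. The constant $\gamma$ does not depend on the short-range part of $J$. Our proof does not use Theorem 3.1.

### 3.2. Descendant fractions

Give each founder one of the types $1,\dots,k$, with every type present. Children inherit their parent's type. Let $F_i(t)$ be the fraction of $B(t)$ which has type $i$.

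**Theorem 3.3.** *For every probability vector $(p_1,\dots,p_k)$ with positive entries and every $\delta>0$,*
$$\mathbb P\left[\limsup_{t\to\infty}\max_i|F_i(t)-p_i|\le\delta\right]>0.$$
*In particular, with positive probability $\liminf_{t\to\infty}F_i(t)>0$ for all $i$.*

So the expected heterozygosity $\mathbb E[1-\sum_iF_i(t)^2]$ stays bounded away from zero when $k\ge2$.

Now sample $n$ individuals independently and uniformly from $B(t)$. The *coalescence time* of two of them is the birth time of their most recent common ancestor, or $0$ if they have none. Let $\tau_n(t)$ be the largest of these times.

**Theorem 3.4.** *For every $n\ge2$,*
$$\lim_{s\to\infty}\sup_{t\ge0}\mathbb P[\tau_n(t)>s]=0.$$

Thus all branching in the sample's tree happens near the start of the expansion, as it does in a supercritical branching process [6].

Several questions remain. We prove that the descendant fractions stay in small intervals, but not that they converge. Do they, and does the coalescent tree have a limit? What are the fluctuations of $T(0,x)$? Which slowly varying corrections to $\|x\|^{-2d}$ destroy diversity?

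## 4. Comparison with deterministic growth

For $g>0$ and large $t$, let
$$M_g(t)=\exp\left\{\frac1{4\log2}\left(\log\frac{gt}{\sqrt{\log t}}\right)^2\right\}.$$
Extend $M_g$ by a constant on an initial interval, so that it is continuous, nondecreasing and at least $1$ on $[0,\infty)$. Write $(f_1*f_2)(t)=\int_0^tf_1(s)f_2(t-s)\,ds$.

We shall also need
$$\Phi(V):=\sum_{y\ne0}\left(1-e^{-V\|y\|^{-2d}}\right)\sim\omega\sqrt{\pi V}\qquad\text{as }V\to\infty.\tag{4.1}$$
This follows from a Riemann sum and the identity $\int_0^\infty(1-e^{-1/v^2})\,dv=\sqrt\pi$.

The guiding picture is that a distant site is reached by one long jump, which suggests $N\approx\Phi(N*N)$. Our first lemma says that $M_\gamma$ solves this equation asymptotically.

**Lemma 4.1.** *As $t\to\infty$, uniformly for $x$ in compact subsets of $(0,\infty)$,*
$$M_g(xt)=M_\gamma(t)\,t^{\frac12\log_2(xg/\gamma)+o(1)}.\tag{4.2}$$
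*Furthermore*
$$\pi\omega^2(M_g*M_g)(t)\sim\frac\gamma gM_g(t)^2,\tag{4.3}$$
*and (4.3) remains true if the convolution integral is restricted to $[0.49t,0.51t]$.*

*Proof.* Put $u=\log t$ and
$$f(u)=\log M_g(e^u)=\frac{(u-\frac12\log u+\log g)^2}{4\log2}.$$
Expanding the square gives (4.2). It also gives
$$2\big(f(u)-f(u-\log2)\big)=u-\tfrac12\log u+\log g-\tfrac12-\tfrac12\log2+o(1),$$
that is,
$$M_g(t)^2\sim\frac{gt}{\sqrt{2eu}}M_g(t/2)^2.\tag{4.4}$$

For $s\le0.49t$ we have $M_g(s)M_g(t-s)\le t^{-c}M_g(t/2)^2$, for some $c>0$ and all large $t$. When $s\ge t/8$ this follows from (4.2). When $s<t/8$, apply (4.2) to the upper bound $M_g(t/8)M_g(t)$. The range $s\ge0.51t$ is symmetric.

In the remaining range write $s=\frac t2(1+x)$ and $v=\log(t/2)$. Since $f''$ is bounded,
$$\log\big(M_g(s)M_g(t-s)\big)=2f(v)+f'(v)\log(1-x^2)+O(x^2).$$
As $f'(v)\sim u/(2\log2)$, Laplace's method shows that the integral over this range is asymptotic to
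$$\frac t2\sqrt{\frac\pi{f'(v)}}\,M_g(t/2)^2\sim t\sqrt{\frac{\pi\log2}{2u}}\,M_g(t/2)^2.$$
The other ranges are negligible in comparison. Dividing by (4.4) gives (4.3). ∎

Next we compute the chance of making the long jump. For $\|y\|>2r$, let $E_y(r,t)$ be the event that some path from $0$ to $y$ of passage time at most $t$ stays in $\Lambda_r$, crosses a single edge, and then stays in $y+\Lambda_r$. Let
$$X^y(s)=\#\{v\in y+\Lambda_r:T_{y+\Lambda_r}(y,v)\le s\}.$$

**Lemma 4.2.** *Given the passage times inside $\Lambda_r$ and inside $y+\Lambda_r$, the event $E_y(r,t)$ has probability*
$$1-\exp\left\{-(1+o(1))\|y\|^{-2d}(X^0*X^y)(t)\right\},$$
*where $o(1)$ is uniformly small as $\|y\|\to\infty$ and $r/\|y\|\to0$.*

*Proof.* The edges between the two balls are independent of those inside them. So the conditional probability that the event fails is
$$\exp\Big\{-\sum_{u\in\Lambda_r}\sum_{v\in y+\Lambda_r}J(v-u)\big(t-T_{\Lambda_r}(0,u)-T_{y+\Lambda_r}(y,v)\big)^+\Big\}.$$
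Here $J(v-u)=(1+o(1))\|y\|^{-2d}$, and the positive parts sum to $(X^0*X^y)(t)$. ∎

We now show that other kinds of lineage are rare. Fix $g>0$, and let $Q=\Gamma M_g$ with $\Gamma\ge1$. For a time $t$ and an integer $K$ to be chosen, put
$$\rho=\big(Q(t)t^{-1/20}\big)^{1/d},\qquad r=3K\rho,\qquad R=r\,t^{1/(40d)}.\tag{4.5}$$
Call a jump *long* if its length exceeds $\rho$. Call an individual of $B(t)$ *wild* if its lineage has at least $Kt$ jumps, or at least $K$ jumps longer than $\rho/t$. If an individual is not wild, then the jumps in its lineage which are not long have total length at most $2K\rho$.

**Lemma 4.3.** *There exist $K$ and $C$ such that the following holds for all large $t$, uniformly in $\Gamma\ge1$. Suppose that $m\le Q$ on $[0,t]$.*

(i) *The probability that $B(t)$ contains a wild individual is at most $\#A/t$. The expected number of wild individuals is at most $\#A\,Q(t)/t$.*

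(ii) *The expected number of individuals in $B(t)$ whose lineage has two or more long jumps, or a long jump after time $7t/8$, is at most $\#A\,Q(t)t^{-1/4}$.*

(iii) *For $s\le t$, the expected number of individuals in $B(s)$ whose lineage has a long jump is at most $C\#A\,\rho^{-d}(Q*Q)(s)$.*

*Proof.* By (2.1), an individual gives birth by jumps longer than $\ell$ at rate at most $C\ell^{-d}$. Integrate over the times of the first $j$ such jumps in a lineage, applying (2.2) after each. This shows that the expected number of individuals in $B(t)$ with at least $j$ such jumps is at most
$$\#A\,(C\ell^{-d})^j\int_{s_1+\dots+s_j\le t}m(s_1)\cdots m(s_j)\,m(t-s_1-\dots-s_j)\,ds_1\cdots ds_j.\tag{4.6}$$
Without the last factor of $m$, the same expression bounds the expected number of individuals who are themselves born by the $j$th such jump. Taking $j=1$ and $\ell=\rho$, with $s$ in place of $t$, gives (iii).

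For (i), take $j=K$ and $\ell=\rho/t$. At least half of $s_1,\dots,s_K$ are at most $2t/K$. By (4.2), the expression (4.6) without its last factor is at most
$$\#A\left(Ct^{1+d+1/20}\right)^K\left(t^{\frac12\log_2(2/K)+o(1)}\right)^{K/2}.$$
For $K$ large this is eventually below $\#A\,t^{-2}$. The last factor is at most $Q(t)$.

Also, the expected number of individuals in $B(t)$ with exactly $j$ jumps in their lineage is at most $\#A(\lambda t)^j/j!$. If $K\ge e^2\lambda$, the sum of these bounds over $j\ge Kt$ is at most $2\#A\,e^{-t}$. This proves (i).

For (ii), take $j=2$ and $\ell=\rho$. Increase each of the three time arguments in (4.6) to at least $t/1000$. Their product is then at most $(t/3+t/1000)^3$. By (4.2), the expression (4.6) is at most
$$\#A\,Q(t)\,t^{2+\frac1{10}+\frac32\log_2(\frac13+\frac1{1000})+o(1)},$$
and the exponent is eventually below $-0.27$. Finally, lineages with a long jump after time $7t/8$ contribute at most
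$$C\#A\,\rho^{-d}\int_{7t/8}^tm(s)m(t-s)\,ds\le C\#A\,t^{21/20}Q(t/8)=\#A\,Q(t)\,t^{-9/20+o(1)}.\qquad∎$$

The equation $N=\omega\sqrt{\pi N*N}$ is unchanged when $N$ is multiplied by a constant. This freedom lets us start a comparison with $M_g$ at any large time. We begin with the upper bound.

**Proposition 4.4.** *For every $g>\gamma$ there is $\Gamma\ge1$ such that $m\le\Gamma M_g$ on $[0,\infty)$.*

*Proof.* Take $A=\{0\}$. Let $t_0$ be large, let $\Gamma>m(t_0)$ and put $Q=\Gamma M_g$. Then $m<Q$ on $[0,t_0]$. Suppose that $t>t_0$ is the first time at which $m(t)=Q(t)$. All error terms below are small when $t_0$ is large, uniformly in $\Gamma$.

Use the scales (4.5). We have $\#\Lambda_R\le CQ(t)t^{-1/40}$. Suppose that $y\in B(t)\setminus\Lambda_R$ is not wild and has fewer than two long jumps in its lineage. Then it has exactly one, and $E_y(r,t)$ occurs.

The processes $X^0$ and $X^y$ are independent, and their means are at most $Q$ on $[0,t]$. So Lemma 4.2 and Jensen's inequality give
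$$\mathbb P[E_y(r,t)]\le1-\exp\left\{-(1+o(1))\|y\|^{-2d}(Q*Q)(t)\right\}.$$
Sum over $y$ and apply Lemma 4.3, (4.1) and (4.3):
$$m(t)\le\Phi\big((1+o(1))(Q*Q)(t)\big)+o(Q(t))=\left(\sqrt{\gamma/g}+o(1)\right)Q(t).$$
This contradicts $m(t)=Q(t)$. ∎

For the lower bound we confine paths to a ball. The fates of well-separated sites are then conditionally independent.

**Proposition 4.5.** *Let $g<\gamma$ and $\delta>0$. There exist $\Gamma,L,t_0>0$ with the following property. Put*
$$Q=\Gamma M_g,\qquad\ell(t)=LQ(t)^{1/d},\qquad Z(t)=\#\{y\in\Lambda_{\ell(t)}:T_{\Lambda_{\ell(t)}}(0,y)\le t\}.$$
*Then $\mathbb P[Z(t)\ge Q(t)\text{ for all }t\ge0.49t_0]\ge1-\delta$.*

*Proof.* Let
$$V(t)=\int_{0.49t}^{0.51t}Q(s)Q(t-s)\,ds,\qquad Y(t)=\{y:Q(t)^{1/d}/L\le\|y\|\le\ell(t)/2\}.$$
We have $\sqrt{\gamma/g}>1$. By Lemma 4.1 and the Riemann sum behind (4.1), we can therefore fix a large $L$ and an $\eta\in(0,1/5)$ such that
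$$\sum_{y\in Y(t)}\left(1-e^{-(1-\eta)\|y\|^{-2d}V(t)}\right)\ge(1+5\eta)Q(t)\tag{4.7}$$
whenever $t$ and $Q(t)$ are both large. We may assume that $\delta\le\eta$.

Take $t_0$ large and choose $\Gamma$ so that $Q(t_0)=t_0^{3/5}$. By (4.2), $Q(0.49t_0)\to\infty$ as $t_0\to\infty$. Define $t_1,t_2,\dots$ by $Q(t_{j+1})=(1+\eta)Q(t_j)$, and let $G_j$ be the event that $Z\ge Q$ on $[0.49t_0,t_j]$.

First consider $G_0$. With probability tending to one as $t_0\to\infty$, every nearest-neighbour edge in $[-t_0,t_0]^d$ has passage time at most $(\log t_0)^2$. Let $t\in[0.49t_0,t_0]$. The cube of radius $\lceil Q(t)^{1/d}\rceil$ about the origin lies in $\Lambda_{\ell(t)}$, since $L$ is large. On the above event, every site of this cube is reached within the cube by time
$$d\lceil t_0^{3/5}\rceil(\log t_0)^2<0.49t_0.$$
Hence $\mathbb P[G_0]\ge1-\delta/2$ for large $t_0$.

Now suppose that $\mathbb P[G_j]\ge1-\delta$. Put $t=t_j$ and $r=\ell(0.51t)$. Let $H$ be the event that $Z\ge Q$ on $[0.49t,0.51t]$. It contains $G_j$ and depends only on the edges inside $\Lambda_r$. Let $W$ count the $y\in Y(t)$ for which $E_y(r,t)$ occurs. By (4.2), $r/\|y\|$ is uniformly small on $Y(t)$. In particular the paths concerned lie in $\Lambda_{\ell(t)}$, so $W\le Z(t)$.

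Condition on the edges inside $\Lambda_r$ and suppose that $H$ occurs. For each $y\in Y(t)$, the translate of $H$ by $y$ has conditional probability at least $1-\eta$, and on that event $(X^0*X^y)(t)\ge V(t)$. By Lemma 4.2 and (4.7), the conditional mean of $W$ is at least
$$(1-\eta)(1+5\eta)Q(t)\ge(1+2\eta)Q(t).$$

The events $E_y(r,t)$ and $E_{y'}(r,t)$ are conditionally independent when $\|y-y'\|>2r$. So the conditional variance of $W$ is at most
$$\#\Lambda_{2r}\,\#Y(t)\le CQ(0.51t)Q(t).$$
By Chebyshev's inequality and (4.2),
$$\mathbb P[H\cap\{W<(1+\eta)Q(t)\}]\le C\,\frac{Q(0.51t)}{Q(t)}\le t^{-2/5}.$$
Since $Z$ is nondecreasing, it follows that $\mathbb P[G_j\setminus G_{j+1}]\le t_j^{-2/5}$.

By (4.2), an interval $[t,2t]$ contains $O(\log t)$ of the $t_j$. Hence $\sum_jt_j^{-2/5}\le\delta/2$ for large $t_0$, and induction gives $\mathbb P[G_j]\ge1-\delta$ for every $j$. ∎

*Proof of Theorem 3.2.* By (4.2), Proposition 4.5 gives $N(t)\ge M_\gamma(t)t^{-o(1)}$ almost surely, since $g<\gamma$ and $\delta>0$ are arbitrary.

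For the other direction let $g>\gamma$ and $\eta>0$. By Proposition 4.4, Markov's inequality and the Borel–Cantelli lemma, almost surely $N(t)\le t^\eta M_g(t)$ at all large times of the form $(1+\eta)^j$. Interpolate using monotonicity and (4.2), and let $\eta\downarrow0$ and $g\downarrow\gamma$. This gives $N(t)\le M_\gamma(t)t^{o(1)}$ and proves the first claim.

For the second claim, note that for fixed $g$ and $\Gamma$, the solution of $\Gamma M_g(t)=\|x\|^d(\log\|x\|)^{\pm1}$ satisfies
$$\log\frac{gt}{\sqrt{\log t}}=z+o(1),\qquad\text{so}\qquad t\sim\frac{\sqrt z\,e^z}g.\tag{4.8}$$

Let $g<\gamma$, take $Q$ from Proposition 4.5, and define $t$ by $Q(t)=\|x\|^d\log\|x\|$. Then $r=\ell(0.51t)=o(\|x\|)$. With probability at least $1-2\delta$, we have $(X^0*X^x)(t)\ge V(t)$. Since $\|x\|^{-2d}V(t)\to\infty$, Lemma 4.2 gives
$$\liminf_{\|x\|\to\infty}\mathbb P[T(0,x)\le t]\ge1-2\delta.$$

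Now let $g>\gamma$, take $Q$ from Proposition 4.4, and define $t$ by $Q(t)=\|x\|^d/\log\|x\|$. Take $A=\{0\}$. Since $\rho=o(\|x\|)$, if $x\in B(t)$ is not wild then its lineage has a jump of length at least $\|x\|/(2K)$. By Lemma 4.3(i) and (2.2),
$$\mathbb P[T(0,x)\le t]\le\frac1t+C\|x\|^{-2d}\int_0^t\sum_{u,v}h_s(u)h_{t-s}(x-v)\,ds\le\frac1t+C\|x\|^{-2d}Q(t)^2\to0.$$
Together with (4.8), these two bounds prove the second claim. ∎

The population size is now known up to a factor $t^{o(1)}$. This is accurate enough to count clans, which we do next.

## 5. Genetic drift

Put $\eta=1/1000$ and $t_j=(1+\eta)^j$. By Proposition 4.4, Theorem 3.2 and (4.2), we can fix $g>\gamma$ and $\Gamma\ge1$ such that $m\le Q:=\Gamma M_g$ and, almost surely for all large $j$,
$$Q(t_j)t_j^{-2\eta}\le N(t_{j-1})\le N(t_j)\le Q(t_j).\tag{5.1}$$
At *level $j$* we use the scales (4.5) with $t=t_j$, and we write $\varepsilon_j=t_j^{-1/(100d)}$.

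An *emigrant* at level $j$ is an individual born outside $\Lambda_R$, by time $7t_j/8$, to a parent in $\Lambda_r$. For large $j$ its jump is long. An individual of $B(t_j)$ is *regular* if it descends from an emigrant through a possibly empty sequence of jumps, none of them long, of total length at most $r$.

For $t_j>s$, let $\Omega_j(s)$ be the event that the following hold at level $j$:

(a) at most $\varepsilon_jN(t_{j-1})$ individuals of $B(t_j)$ are not regular;

(b) $\#(B(\sigma)\setminus\Lambda_r)\le\varepsilon_jN(\sigma)$ for all $\sigma\in[s,7t_j/8]$;

(c) $N(t_{j-1})\ge t_j^{1/25}\,\#\Lambda_r$ and $N(t_j)\le Q(t_j)$.

In words, almost everyone descends from a nearby emigrant, almost everyone was in $\Lambda_r$ when the emigrants left, and the population is much larger than a ball of radius $r$.

**Lemma 5.1.** *As $s\to\infty$, $\mathbb P\big[\bigcap_{j:t_j>s}\Omega_j(s)\big]\to1$.*

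*Proof.* With probability tending to one, (5.1) holds for all $j$ with $t_j\ge s$. By Lemma 4.3(i), we may also suppose that no level with $t_j>s$ has a wild individual. Write $t=t_j$, and take $s$ so large that $A\subset\Lambda_{K\rho}$.

Part (c) follows from (5.1) and $\#\Lambda_r\le CQ(t)t^{-1/20}$.

For (a), let $y\in B(t)\setminus\Lambda_{R+r}$. Suppose that its lineage has at most one long jump, and none after time $7t/8$. Then it has exactly one, which starts in $\Lambda_r$ and ends outside $\Lambda_R$. So $y$ is regular.

By Lemma 4.3(ii), the individuals whose lineages fail this supposition number at most $Q(t)t^{-1/8}$, except with probability $\#A\,t^{-1/8}$. These probabilities are summable in $j$. Also $\#\Lambda_{R+r}\le CQ(t)t^{-1/40}$. Comparing with (5.1) gives (a).

For (b), suppose that $t_{i-1}\le\sigma\le t_i$ with $\sigma\in[s,7t/8]$. Then $s\le t_i\le0.876t$. Every individual outside $\Lambda_r$ has a long jump in its lineage. By Lemma 4.3(iii), (4.3) and (4.2), the expected number of individuals in $B(t_i)$ with such a jump is at most
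$$C\rho^{-d}Q(t_i)^2\le C\,Q(t_i)\,t^{1/20}\,\frac{Q(0.876t)}{Q(t)}\le Q(t_i)t^{-0.04}.$$
So this number is at most $Q(t_i)t^{-0.02}$, except with probability $t^{-0.02}$. These probabilities are summable over all pairs $i\le j$. Since $N(\sigma)\ge Q(t_i)t^{-2\eta}$ by (5.1), part (b) follows. ∎

To measure the drift after time $s$, we mark the population at that time. Fix $p\in[0,1]$. Colour each individual of $B(s)$ red with probability $p$, independently of the others and of the process. Individuals born later inherit their parent's colour. For $t\ge s$, let $F(t)$ be the red fraction of $B(t)$.

The next result plays the part of Lemma 5.1 of [6]. The reciprocal of the population size is replaced by $\#\Lambda_r/N(t)$, which bounds the fraction of the population in any one clan.

**Lemma 5.2.** *There is a constant $C$ such that the following holds for all large $s$ and all $j$ with $t_j>s$. On $\Omega_j(s)$, outside an event of probability at most $2Q(t_j)\exp(-t_j^{1/50}/2)$,*
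$$|F(t)-p|\le\sup_{s\le\sigma\le7t_j/8}|F(\sigma)-p|+C\varepsilon_j\qquad\text{for all }t\in[\max\{s,t_{j-1}\},t_j].$$
*The supremum over an empty set is zero.*

*Proof.* Given the occupied sets $(B(t))_{t\ge0}$, the parents of different individuals are independent. The parent of $v$ is $u\in B(b_v-)$ with probability proportional to $J(v-u)$.

Let $\mathcal G$ be generated by the occupied sets, the set of emigrants at level $j$, and the parents of all other individuals. Given $\mathcal G$, the parents of the emigrants are still independent, with the same weights restricted to $\Lambda_r$. The set of regular individuals and the event $\Omega_j(s)$ are $\mathcal G$-measurable. We condition on $\mathcal G$ and assume that $\Omega_j(s)$ holds.

The *head* of a regular individual $y$ is its most recent ancestor which either is an emigrant or belongs to $B(s)$. The head is determined by $\mathcal G$, lies within distance $r$ of $y$, and has the same colour as $y$.

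Fix $t$ in the stated interval. The *clan* of $v$ consists of the regular individuals of $B(t)$ whose head is $v$. Write $n_v$ for its size. Then $n_v\le\#\Lambda_r$, so
$$\sum_vn_v^2\le N(t)\,\#\Lambda_r.\tag{5.2}$$

Reveal the colours of $B(s)$ one at a time. Then reveal the parents of the emigrants born after time $s$, in order of birth. Let $\chi_v$ indicate that $v$ is red, and let $q_v$ be its conditional mean just before the step for $v$. For $v\in B(s)$ we have $q_v=p$.

Consider an emigrant $v$ born after time $s$. Just before its step, the colours of all individuals in $B(b_v-)$ are known. For $u\in\Lambda_r$, Assumption 2.1 gives
$$J(v-u)=\|v\|^{-2d}\big(1+O(r/R+R^{-\beta})\big)=\|v\|^{-2d}\big(1+O(\varepsilon_j)\big).$$
Moreover $B(b_v-)=B(\sigma)$ for some $\sigma\in[s,7t_j/8]$. By (b), the law of the parent of $v$ is therefore within total variation distance $C\varepsilon_j$ of the uniform law on $B(\sigma)$. Hence $|q_v-F(\sigma)|\le C\varepsilon_j$. So every head $v$ satisfies
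$$|q_v-p|\le\sup_{s\le\sigma\le7t_j/8}|F(\sigma)-p|+C\varepsilon_j.\tag{5.3}$$

The terms $n_v(\chi_v-q_v)$ are martingale differences, bounded in absolute value by $n_v$. Azuma's inequality, (5.2) and (c) give
$$\mathbb P\left[\Big|\sum_vn_v(\chi_v-q_v)\Big|>\varepsilon_jN(t)\,\Big|\,\mathcal G\right]\le2\exp\left(-\frac{\varepsilon_j^2N(t)}{2\,\#\Lambda_r}\right)\le2\exp\left(-\tfrac12t_j^{1/50}\right).$$
The set $B(t)$ takes at most $N(t_j)\le Q(t_j)$ values as $t$ varies, so a union bound covers all $t$ at once.

Finally, by (a),
$$N(t)|F(t)-p|\le\Big|\sum_vn_v(\chi_v-q_v)\Big|+\sum_vn_v|q_v-p|+\varepsilon_jN(t).$$
Combining this with (5.3) proves the lemma. ∎

Lemma 5.1 provides many clans at every late time, and Lemma 5.2 turns this into a small error at each level. These errors are summable along a geometric sequence of times.

**Proposition 5.3.** *There is a constant $C$ such that, for every $p\in[0,1]$,*
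$$\lim_{s\to\infty}\mathbb P\left[\sup_{t\ge s}|F(t)-p|\le Cs^{-1/(100d)}\right]=1.$$

*Proof.* Since $\log Q(t)=O((\log t)^2)$, the exceptional probabilities in Lemma 5.2 are summable in $j$. If $t_{j-1}\le t<t_j$, then $7t_j/8\le0.9t$. So by Lemmas 5.1 and 5.2, with probability tending to one,
$$|F(t)-p|\le\sup_{s\le\sigma\le0.9t}|F(\sigma)-p|+Ct^{-1/(100d)}\qquad\text{for all }t\ge s.$$
The supremum is attained whenever its range is nonempty, because $F$ takes finitely many values there. Iterate the inequality until the range is empty. The times visited are all at least $s$, and each is at most $0.9$ times the previous one. The errors therefore sum to at most
$$Cs^{-1/(100d)}\sum_{i\ge0}0.9^{\,i/(100d)}.\qquad∎$$

Proposition 5.3 concerns a random colouring made at a late time. It remains to translate it into statements about given founders and about samples.

## 6. Sampling and coalescence

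The passage to given founders uses a finite modification of the initial configuration, as is usual for the two-type Richardson model [7].

*Proof of Theorem 3.3.* Give the individuals of $B(s)$ new independent types with law $(p_1,\dots,p_k)$, and let later individuals inherit them. The probability $p_A$ that every founder receives its original type is positive and does not depend on $s$.

Apply Proposition 5.3 to each type. For large $s$, with probability greater than $1-p_A$, all the new type fractions stay within $\delta$ of $(p_1,\dots,p_k)$ from time $s$ onwards. So with positive probability this happens and the founders also keep their types.

There are only countably many finite typed sets. By the Markov property, there is therefore a typed set $S\supset A$, agreeing with the original types on $A$, with the following property. Started from $S$, the fractions stay within $\delta$ of $(p_1,\dots,p_k)$ for ever with positive probability.

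The original typed process is in state $S$ at time $1$ with positive probability. Indeed, $J$ is positive and every type is present among the founders. So each site of $S\setminus A$ can be born to a founder of the required type, with no other births before time $1$. A second use of the Markov property completes the proof. ∎

*Proof of Theorem 3.4.* For $u\in B(s)$ and $t\ge s$, let $F^u(t)$ be the fraction of $B(t)$ whose ancestor at time $s$ is $u$. Given the population process and its genealogy, two independent uniform individuals of $B(t)$ have the same ancestor at time $s$ with probability $\sum_uF^u(t)^2$. If their coalescence time exceeds $s$, then they do have the same ancestor at time $s$.

Colour $B(s)$ as in Section 5 with $p=1/2$. Then $F(t)=\sum_uF^u(t)\chi_u$, where the $\chi_u$ are independent of each other and of the $F^u(t)$. Hence
$$\mathbb E\Big[\sum_uF^u(t)^2\Big]=4\,\mathbb E\big[(F(t)-\tfrac12)^2\big].$$
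For $t\le s$ we have $\tau_n(t)\le s$. A union bound over pairs now gives
$$\sup_{t\ge0}\mathbb P[\tau_n(t)>s]\le4\binom n2\,\mathbb E\Big[\sup_{t\ge s}(F(t)-\tfrac12)^2\Big].$$
The right-hand side tends to zero as $s\to\infty$, by Proposition 5.3 and bounded convergence. ∎
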